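\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\overline{\pi}}
\newcommand{\pair}[2]{\langle #1,\al_{#2}^\vee\rangle}

\begin{document}
\title[]{The saturation problem for Demazure atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the weights of a Demazure atom need not fill the lattice
points of their convex hull. They do so in type $A$, but in type $D_n$,
$n\geq 8$, there are holes whose distance to the nearest weight grows
linearly with $n$.
\end{abstract}
\maketitle

\thispagestyle{empty}
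\section*{Introduction}

Fix a complex, simple, simply connected algebraic group $G$, with Weyl
group $W$ and root lattice $Q$, and a dominant weight $\la$. The
irreducible $G$--module of highest weight $\la$ contains a Demazure module
$D_{w\la}$ for each extremal weight $w\la$. The character of the quotient
of $D_{w\la}$ by the sum of all smaller Demazure modules is called a
{\sl Demazure atom} and is denoted by $A_{w\la}$. Its weights lie in
$\la+Q$, and their convex hull is the {\sl Newton polytope} of the atom. A
point of $\la+Q$ which belongs to this polytope without being a weight will
be called a {\sl hole}. A character with no holes is {\sl saturated}.

For $G$ of type $A$, Monical, Tokcan and Yong \cite[Section 3]{mty}
conjectured that both Demazure characters and Demazure atoms are saturated.
The first conjecture was proved by Fink, M\'esz\'aros and St.~Dizier
\cite{fms}. Besson, Jeralds and Kiers \cite{bjk} then extended it to all
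classical types and to $F_4$ and $G_2$. This note is concerned with the
question of whether the second conjecture also extends to general $G$. The
answer is negative, already among the classical groups. In the statement,
$\rho$ is half the sum of the positive roots.

\begin{state}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $G$ be of type $D_n$, $n\geq 8$. There is an element $w$ of
$W$ such that $A_{w\la}$ has a hole whenever $\la-2\rho$ is dominant. The
hole can be chosen to differ from each weight of $A_{w\la}$ by at least
$\lfloor n/8\rfloor$ in the coefficient of some simple root.
\item[(ii)] Let $G$ be simply laced and not of type $A$. There is an
element $w$ of $W$ such that, for every regular dominant $\la$, the Newton
polytope of $A_{w\la}$ has an edge which is not parallel to any root.
\item[(iii)] Let $G$ be of type $A$. Then every Demazure atom is saturated
and every edge of its Newton polytope is parallel to a root.
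\end{enumerate}
\end{state}

In particular, the holes in (i) cannot be removed by dilating $\la$. Parts
(i) and (ii) are, to our knowledge, new. They come from a formula
(Proposition \ref{formula}) for the top layers of the atoms attached to a
pair of Levi subgroups.

Part (iii) contains the conjecture of \cite{mty} on atoms. We recall a 2026
announcement, due we believe to Nguyen-Dang and Wang, that normalized atoms
of type $A$ are volume polynomials. We have not been able to consult it,
but it would imply (iii), and we claim no priority for this part. We
include a short proof because, combined with (ii), it characterizes type
$A$ among the simply laced types. The method, which is to realize a
polynomial as the multidegree of an irreducible variety, was used for
Schur and Schubert polynomials in \cite{hmms}, \cite{cclmz}. The cases left
open by Theorem \ref{main} are listed in \ref{remarks}.

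\section{Preliminaries}\label{prelim}

\subsection{}
Denote by $\{\al_i\}_{i\in I}$ the simple roots of $G$, by $s_i$ the simple
reflections, by $\ell$ the length function on $W$ and by $P$ the weight
lattice. For $\gamma$ in the real span of the roots, $c_i(\gamma)$ is the
coefficient of $\al_i$ in $\gamma$.

A subset $J$ of $I$ determines a Levi subalgebra. We write $R_J^+$ for its
positive roots, $Q_J^+$ for the monoid they generate, $\rho_J$ for half
their sum, $W_J$ for its Weyl group and $w_J$ for the longest element of
$W_J$. Our computations take place in the group ring of $\frac12P$, with
basis $e^\mu$. The exponents which occur in an element of this ring are
called its weights. Put
$$
a_J=\sum_{v\in W_J}(-1)^{\ell(v)}v,\qquad
\Delta_J=a_J(e^{\rho_J})=\prod_{\beta\in R_J^+}(e^{\beta/2}-e^{-\beta/2}).
$$
We say that $\mu$ is $J$--dominant if $\pair{\mu}{i}$ is a non--negative
integer for all $i\in J$. In that case
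$$
\chi^J_\mu=a_J(e^{\mu+\rho_J})/\Delta_J
$$
is the character of the irreducible module of highest weight $\mu$ for the
Levi subalgebra.

\begin{Lm}\label{box}
Let $\mu$ be $J$--dominant, with $\pair{\mu}{i}\geq1$ for all $i\in J$.
Then $\mu-\sum_{i\in J'}\al_i$ is a weight of $\chi^J_\mu$ for every
$J'\subseteq J$. Hence the Newton polytope of $\chi^J_\mu$ contains all the
points $\mu-\sum_{i\in J}t_i\al_i$ with $0\leq t_i\leq1$.
\end{Lm}
\begin{proof}
Suppose that $\nu=\mu-\sum_{i\in J'}\al_i$ is a weight and let
$k\in J\setminus J'$. Then $\pair{\nu}{k}\geq1$, so $\nu-\al_k$ is a
weight as well.
\end{proof}

\begin{Lm}\label{drop}
Let $K\subseteq I$, let $\eta$ be $K$--dominant and let $v\in W_K$. Then
$\eta-v\eta\in Q_K^+$. If $s_r$ occurs in a reduced expression of $v$, then
$c_r(\eta-v\eta)\geq\pair{\eta}{r}$.
\end{Lm}
\begin{proof}
For a reduced expression $v=s_{i_1}\cdots s_{i_l}$ the roots
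$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$ belong to $R_K^+$, and
$\eta-v\eta=\sum_k\pair{\eta}{i_k}\beta_k$. At the first $k$ with $i_k=r$
we have $c_r(\beta_k)=1$.
\end{proof}

\subsection{}
The Demazure operators $\pi_i$ and the operators $\bp_i=\pi_i-1$ are given
by
$$
\pi_if=\frac{f-e^{-\al_i}s_if}{1-e^{-\al_i}},\qquad
\bp_if=\frac{f-s_if}{e^{\al_i}-1}.
$$
Both families preserve $\Z[P]$ and satisfy the braid relations. Taking
products along a reduced expression of $w$ therefore defines operators
$\pi_w$ and $\bp_w$. Since $\bp_i^{\,2}=-\bp_i$, an arbitrary product of
the $\bp_i$ equals $\pm\bp_w$ for some $w$, namely the Demazure product of
the corresponding word. The following identity is classical.

\begin{Lm}\label{longest}
For $J\subseteq I$ we have $\bp_{w_J}f=e^{-\rho_J}a_J(f)/\Delta_J$.
\end{Lm}
\begin{proof}
Write $\bp_{w_J}=\sum_{v\in W_J}g_v\,v$, the $g_v$ being rational
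functions. We have $\bp_is_i=-\bp_i$, and $w_J$ has a reduced expression
ending in any given $s_i$, $i\in J$. Thus $g_v=(-1)^{\ell(v)}g_1$. When
$\bp_{w_J}$ is expanded along a reduced expression, $w_J$ arises only by
choosing the reflection in every factor. This gives
$$
g_{w_J}=(-1)^{\ell(w_J)}\prod_{\beta\in R_J^+}(e^\beta-1)^{-1},
$$
and the product is $e^{-\rho_J}/\Delta_J$.
\end{proof}

\section{Demazure atoms}\label{atoms}

\subsection{}
Let $\la$ be dominant and let $w$ be of minimal length in its coset modulo
the stabilizer of $\la$. By the Demazure character formula, $D_{w\la}$ has
character $\pi_we^\la$. The corresponding formula for atoms is
\begin{equation}\label{atom}
A_{w\la}=\bp_we^\la
\end{equation}
(see \cite{ls}, \cite{vdk}, \cite{kas}). We will use only (\ref{atom}),
which may serve as the definition, and the fact that $A_{w\la}$ is not
zero, since $w\la$ is one of its weights.

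\subsection{}\label{setup}
Let $J$ and $K$ be subsets of $I$ such that $J\setminus K$ consists of a
single element $j$, and put $M=J\cap K$. The weights
$$
\si_J=2\rho_J-2\rho_M,\qquad \si_K=2\rho_K-2\rho_M,\qquad
\si=\si_J+\si_K
$$
are fixed by $W_M$. We call the pair $(J,K)$ {\sl critical} if
\begin{equation}\label{critical}
\pair{\si}{j}=1 .
\end{equation}
Define $w=w(J,K)$ by
$$
\bp_{w_J}\bp_{w_K}\bp_{w_J}=\pm\bp_w .
$$

Fix a regular dominant weight $\la$. For $r\in K\setminus J$ set
$$
d_r(\mu)=c_r(\la-\si_K-\mu),\qquad N_r=\pair{\la-\si_J}{r}.
$$
The tuple $d(\mu)=(d_r(\mu))_{r\in K\setminus J}$ is the {\sl degree} of
$\mu$. It is constant on $W_J$--orbits. We will work with formal series
which have finitely many terms of each degree; the operator $\bp_{w_J}$
acts on them one degree at a time. Such a series is said to be
{\sl negligible} if each of its weights $\mu$ satisfies $d_r(\mu)\geq0$ for
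all $r$ and $d_r(\mu)\geq N_r$ for at least one $r$.

The set $R_K^+\setminus R_M^+$ is the set of weights of a module for the
Levi subalgebra attached to $M$. Decomposing the symmetric algebra of the
dual module, we obtain
\begin{equation}\label{S}
S:=\prod_{\beta\in R_K^+\setminus R_M^+}\frac1{1-e^{-\beta}}
=\sum_{\zeta\in Z}\chi^M_{-\zeta}
\end{equation}
for a multiset $Z$ of elements of $Q_K^+$. Since $j\notin K$, every $\zeta$
in $Z$ satisfies $\pair{\zeta}{j}\leq0$. Let $Z'$ consist of those $\zeta$
for which the inequality is strict.

\begin{Prop}\label{formula}
Let $(J,K)$ be critical, let $w=w(J,K)$ and let $\la$ be regular dominant.
Then $-\si-\zeta$ is $J$--dominant for every $\zeta\in Z'$, and
\begin{equation}\label{top}
\pm A_{w\la}=e^{-\rho_J}\chi^J_{\la-\rho_J}
\sum_{\zeta\in Z'}\chi^J_{-\si-\zeta}\ +\ E
\end{equation}
with $E$ negligible. All weights of the summand indexed by $\zeta$ have
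degree $(c_r(\zeta))_{r\in K\setminus J}$.
\end{Prop}

\begin{proof}
Put $\epsilon=(-1)^{\ell(w_M)}$, so that
$a_M(e^{-\rho_M})=\epsilon\Delta_M$. The weight $\rho_M-\rho_J$ is fixed by
$W_M$. Hence, for any $M$--dominant $\xi$,
\begin{equation}\label{shift}
a_M(e^{-\rho_J}\chi^M_\xi)
=\epsilon\,e^{\rho_M-\rho_J}\Delta_M\,\chi^M_\xi
=\epsilon\,a_M(e^{\xi+\rho_J-\si_J}).
\end{equation}
The operators $a_J$ and $a_K$ have $a_M$ as a right factor. The equality of
the two outer terms of (\ref{shift}) therefore remains true with $a_J$ or
$a_K$ in place of $a_M$.

We apply the three operators in turn, abbreviating $\chi^J_{\la-\rho_J}$ to
$\chi$. By Lemma \ref{longest},
$$
\bp_{w_J}e^\la=e^{-\rho_J}\chi .
$$

Next, write $\chi=\sum_\xi\chi^M_\xi$, with repetitions allowed. For each
$\xi$ which occurs put $\eta=\xi+\rho_J-\si_J$. This is an element of
$\la-\si_J-Q_J^+$. We have $\pair{\eta}{i}\geq1$ for $i\in M$, and
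$\pair{\eta}{r}\geq N_r\geq1$ for $r\in K\setminus J$. In particular $\eta$
is $K$--dominant. Every element of $W_K\setminus W_M$ involves some $s_r$
with $r\in K\setminus J$, so Lemma \ref{drop} shows that
$$
e^{-\si_K}\bigl(a_K(e^\eta)-a_M(e^\eta)\bigr)
$$
is negligible. This expression is $W_M$--alternating. Each of its
homogeneous components is thus divisible by $\Delta_M$, and division by
$\Delta_M$ does not change degrees. Summing over $\xi$ and using
(\ref{shift}) we find
$$
e^{-\si_K}a_K(e^{-\rho_J}\chi)
=\epsilon\,\Delta_M\bigl(e^{\rho_M-\rho_J-\si_K}\chi+E_1\bigr)
$$
with $E_1$ negligible. Now
$e^{-\rho_K}\Delta_M/\Delta_K=e^{-\rho_M-\si_K}S$, and multiplication by
$e^{-\rho_M}S$ takes negligible series to negligible series. Lemma
\ref{longest} and (\ref{S}) give
$$
\bp_{w_K}\bp_{w_J}e^\la
=\epsilon\,\chi\sum_{\zeta\in Z}e^{-\rho_J}\chi^M_{-\si_K-\zeta}\ +\ E_2
$$
with $E_2$ negligible.

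Finally, $\bp_{w_J}$ preserves degrees and commutes with multiplication by
the $W_J$--invariant element $\chi$. By Lemma \ref{longest} and
(\ref{shift}),
$$
\bp_{w_J}\bp_{w_K}\bp_{w_J}e^\la
=e^{-\rho_J}\chi\sum_{\zeta\in Z}
\frac{a_J(e^{\rho_J-\si-\zeta})}{\Delta_J}\ +\ E
$$
with $E$ negligible. The weight $-\si-\zeta$ is $M$--dominant, and
(\ref{critical}) implies that
$$
\pair{\rho_J-\si-\zeta}{j}=-\pair{\zeta}{j}.
$$
If $\zeta\notin Z'$, then $\rho_J-\si-\zeta$ is fixed by $s_j$ and the
summand vanishes. If $\zeta\in Z'$, then $-\si-\zeta$ is $J$--dominant and
the summand is $\chi^J_{-\si-\zeta}$. This proves (\ref{top}). The last
assertion holds because the weights in question lie in
$\la-\si_K-\zeta-Q_J^+$.
\end{proof}

The sum in (\ref{top}) has non--negative coefficients, so no cancellation
occurs in it. We will use the formula in the following form.

\begin{Cor}\label{degrees}
Keep the hypotheses of Proposition \ref{formula}.
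\begin{enumerate}
\item[(a)] Every weight $\mu$ of $A_{w\la}$ satisfies $d_r(\mu)\geq0$ for
all $r$. If, in addition, $d_r(\mu)<N_r$ for all $r$, then
$d(\mu)=(c_r(\zeta))_r$ for some $\zeta\in Z'$.
\item[(b)] Let $\zeta\in Z'$ satisfy $c_r(\zeta)<N_r$ for all $r$. Then
$\nu-\rho_J-\si-\zeta$ is a weight of $A_{w\la}$ for every weight $\nu$ of
$\chi^J_{\la-\rho_J}$.
\end{enumerate}
\end{Cor}

\section{Multidegrees}\label{multi}

\subsection{}
Throughout this section $G$ has type $A_{n-1}$. We identify dominant
weights with partitions and characters with homogeneous Laurent polynomials
in $x_1,\dots,x_n$, so that $e^{\al_i}=x_i/x_{i+1}$. Put
$y_i=x_1\cdots x_i$ and $\partial_if=(f-s_if)/(x_i-x_{i+1})$. Then
\begin{equation}\label{partial}
\bp_if=\frac{y_{i+1}}{y_i}\,\partial_if ,
\end{equation}
and $\partial_i$ commutes with multiplication by $y_k$ for $k\neq i$.

Let ${\rm Mat}_N$ be the space of complex $N\times n$ matrices. The group
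$B\subset{\rm GL}_n$ of upper triangular matrices acts on it from the
right. Give the entries of the $i$--th column the weight $x_i$. An
irreducible, closed, $B$--stable subvariety $X$ of ${\rm Mat}_N$ has a
{\sl multidegree} $[X]$, which is its class in torus equivariant
cohomology. It is a non--zero homogeneous polynomial with non--negative
coefficients, of degree at most $N$ in each variable \cite[Chapter 8]{ms}.
Denote by $\mathcal C$ the set of positive integer multiples of such
multidegrees, for all $X$ and all $N$.

\begin{Lm}\label{closed}
Let $f\in\mathcal C$. Then $y_if\in\mathcal C$ for $1\leq i\leq n$, and
$\partial_if\in\mathcal C\cup\{0\}$ for $1\leq i<n$.
\end{Lm}
\begin{proof}
We may assume that $f=[X]$. The row vectors whose first $i$ entries vanish
form a $B$--stable subspace of multidegree $y_i$. Its product with $X$ is a
subvariety of ${\rm Mat}_{N+1}$ of multidegree $y_i[X]$.

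The second assertion goes back to Joseph \cite{joseph}. Let $P_i\supset B$
be the minimal parabolic subgroup attached to $\al_i$. The action map
$X\times^BP_i\to{\rm Mat}_N$ is proper, and its image $XP_i$ is irreducible
and $B$--stable. Localization at the two torus fixed points of
$B\backslash P_i\simeq\PP^1$ shows that the push--forward of the
fundamental class is $\partial_i[X]$. This push--forward is $d\,[XP_i]$ if
the map is generically finite of degree $d$ onto its image, and zero
otherwise.
\end{proof}

\subsection{}
We need the following result of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang
\cite{cclmz}.

\begin{Thm}\label{positive}
Let $Y\subseteq(\PP^N)^n$ be an irreducible closed subvariety and let
$h_1,\dots,h_n$ be the hyperplane classes. For $T\subseteq\{1,\dots,n\}$
let $r(T)$ be the dimension of the projection of $Y$ to the factors indexed
by $T$. Then $r$ is submodular. For $b\in\Z_{\geq0}^n$ with
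$\sum_ib_i=\dim Y$, the number $\int_Yh_1^{b_1}\cdots h_n^{b_n}$ is
positive if and only if $\sum_{i\in T}b_i\leq r(T)$ for all $T$.
\end{Thm}

\begin{Cor}\label{convex}
Every $f\in\mathcal C$ is saturated, and the edges of its Newton polytope
are parallel to roots.
\end{Cor}
\begin{proof}
Let $f=[X]$ with $X\subseteq{\rm Mat}_N$. Adjoin one unconstrained row to
$X$ and projectivize each column. The result is an irreducible subvariety
$Y$ of $(\PP^N)^n$ with cohomology class $f(h_1,\dots,h_n)$. The
coefficient of $x^a$ in $f$ is therefore $\int_Y\prod_ih_i^{N-a_i}$. By
Theorem \ref{positive}, the map $a\mapsto(N-a_i)_i$ identifies the weights
of $f$ with the lattice points of the base polytope of $r$. By Edmonds'
greedy algorithm \cite[Chapter 44]{schrijver}, this polytope has integral
vertices and its normal fan is refined by the fan of Weyl chambers. Its
edges are thus parallel to roots.
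\end{proof}

\subsection{}
Atoms lie in $\mathcal C$ up to a monomial factor. To see this we choose a
reduced expression along which each denominator in (\ref{partial}) is
cancelled before it can interfere with a divided difference.

\begin{Prop}\label{typeA}
For every Demazure atom $A_{w\la}$ of type $A_{n-1}$ there is a subset $D$
of $\{1,\dots,n-1\}$ such that $A_{w\la}\prod_{k\in D}y_k$ belongs to
$\mathcal C$.
\end{Prop}
\begin{proof}
Every permutation has a reduced expression $w=u_1u_2\cdots u_{n-1}$ in
which each $u_k$ is either empty or of the form $s_ps_{p-1}\cdots s_k$.
Suppose that $s_i$ occurs in both $u_k$ and $u_l$, with $k<l$. Then $i>k$,
so in $u_k$ the letter $s_i$ is followed by $s_{i-1}$. Hence any two
occurrences of $s_i$ are separated by an occurrence of $s_{i-1}$.

Apply the operators $\bp_i$ to $x^\la$ along this expression, from right to
left. At each stage let $D$ be the set of those $k$ such that $\bp_k$ has
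been applied, and $\bp_{k-1}$ has not been applied since the last
application of $\bp_k$. We claim that the current polynomial has the form
$f/\prod_{k\in D}y_k$ with $f\in\mathcal C$. At the start $D$ is empty, and
$x^\la$ lies in $\mathcal C$ because it is a product of the $y_k$. If the
next operator is $\bp_i$, then $i\notin D$ by our choice of expression. By
(\ref{partial}) the next polynomial is
$$
\frac{y_{i+1}\,\partial_if}{y_i\prod_{k\in D}y_k}.
$$
It is not zero, because $A_{w\la}\neq0$, so $\partial_if\in\mathcal C$ by
Lemma \ref{closed}. If $i+1\in D$, the factor $y_{i+1}$ cancels. Otherwise
we keep it in the numerator, which remains in $\mathcal C$. In both cases
the new denominator is indexed by $(D\cup\{i\})\setminus\{i+1\}$, as
required.
\end{proof}

\section{The Newton polytopes}

\subsection{A critical pair in type $D$}\label{typeD}
Let $G$ be of type $D_n$, $n\geq8$, and put $m=\lfloor n/4\rfloor$. The
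Dynkin diagram of $G$ contains one of type $D_{4m}$, and only this
subdiagram will play a role. We label its simple roots by
$$
\al_i=\ep_i-\ep_{i+1}\quad(1\leq i<4m),\qquad
\al_{4m}=\ep_{4m-1}+\ep_{4m},
$$
and we take
$$
J=\{1,\dots,4m\}\setminus\{m,4m\},\qquad
K=\{1,\dots,4m\}\setminus\{2m\}.
$$
Thus $j=2m$ and $K\setminus J=\{m,4m\}$. Divide the indices $1,\dots,4m$
into three consecutive blocks $F_1$, $F_2$, $F_3$ of sizes $m$, $m$, $2m$,
and write $\ep_F=\sum_{a\in F}\ep_a$. The set $R_M^+$ consists of the
positive roots $\ep_a-\ep_b$ with $a$ and $b$ in the same block. Moreover,
\begin{align*}
R_J^+\setminus R_M^+&=\{\ep_a-\ep_b\ |\ a\in F_2,\ b\in F_3\},\\
R_K^+\setminus R_M^+&=\{\ep_a-\ep_b\ |\ a\in F_1,\ b\in F_2\}
\cup\{\ep_a+\ep_b\ |\ a,b\in F_3,\ a<b\}.
\end{align*}
Summing these roots we obtain
$$
\si_J=2m\,\ep_{F_2}-m\,\ep_{F_3},\qquad
\si_K=m\,\ep_{F_1}-m\,\ep_{F_2}+(2m-1)\ep_{F_3}.
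$$
Therefore $\si=m\,\ep_{F_1}+m\,\ep_{F_2}+(m-1)\ep_{F_3}$ and
$\pair{\si}{2m}=1$, so the pair $(J,K)$ is critical. For regular dominant
$\la$ and $r\in\{m,4m\}$ we also have
\begin{equation}\label{bound}
N_r=\pair{\la}{r}+2m>m .
\end{equation}

\begin{Lm}\label{cauchy}
Every $\zeta\in Z'$ satisfies $c_m(\zeta)\geq m$ or $c_{4m}(\zeta)\geq m$.
The weights $\zeta_1=\ep_{F_1}-\ep_{F_2}$ and $\zeta_2=\ep_{F_3}$ belong to
$Z'$, and their coordinates $(c_m,c_{4m})$ are $(m,0)$ and $(0,m)$,
respectively.
\end{Lm}
\begin{proof}
Put $x_a=e^{\ep_a}$ and let $x_F$ be the set of variables indexed by $F$.
The identities of Cauchy and Littlewood for Schur polynomials
\cite[I (4.3) and I.5, Example 5]{macdonald} give
$$
S=\sum_{\kappa,\tau}s_\kappa(x_{F_1}^{-1})\,s_\kappa(x_{F_2})\,
s_{(\tau_1,\tau_1,\dots,\tau_m,\tau_m)}(x_{F_3}^{-1}),
$$
where $\kappa$ and $\tau$ run over the partitions with at most $m$ parts.
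This is the decomposition (\ref{S}). The highest weight of the summand
indexed by $(\kappa,\tau)$ is
$$
-\zeta=(-\kappa_m,\dots,-\kappa_1;\ \kappa_1,\dots,\kappa_m;\
-\tau_m,-\tau_m,\dots,-\tau_1,-\tau_1).
$$
It follows that
$$
c_m(\zeta)=|\kappa|,\qquad c_{4m}(\zeta)=|\tau|,\qquad
-\pair{\zeta}{2m}=\kappa_m+\tau_m .
$$
So $\zeta\in Z'$ exactly when $\kappa$ or $\tau$ has $m$ non--zero parts,
and then $|\kappa|\geq m$ or $|\tau|\geq m$. The weights $\zeta_1$ and
$\zeta_2$ correspond to the pairs $((1^m),\emptyset)$ and
$(\emptyset,(1^m))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) Let $(J,K)$ be the pair of \ref{typeD}, let $w=w(J,K)$ and assume that
$\la-2\rho$ is dominant. By Corollary \ref{degrees}(a), (\ref{bound}) and
Lemma \ref{cauchy}, every weight $\nu$ of $A_{w\la}$ satisfies
\begin{equation}\label{either}
d_m(\nu)\geq m\qquad\text{or}\qquad d_{4m}(\nu)\geq m .
\end{equation}

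We have $\pair{\la-\rho_J}{i}\geq1$ for all $i\in J$. By Lemma \ref{box}
and Corollary \ref{degrees}(b), the Newton polytope of $A_{w\la}$ contains
the points
\begin{equation}\label{points}
\la-2\rho_J-\si-\zeta-\sum_{i\in J}t_i\al_i,\qquad 0\leq t_i\leq1,
\end{equation}
for $\zeta=\zeta_1$ and for $\zeta=\zeta_2$. By convexity it contains them
for every $\zeta$ on the segment joining $\zeta_1$ and $\zeta_2$. Put
$k=\lfloor m/2\rfloor=\lfloor n/8\rfloor\geq1$ and choose
$$
\zeta=\frac km\,\zeta_1+\frac{m-k}m\,\zeta_2,\qquad
t_i=\lceil c_i(\zeta)\rceil-c_i(\zeta)\quad(i\in J).
$$
Outside $J$, the only non--zero coordinates of $\zeta$ are the integers
$c_m(\zeta)=k$ and $c_{4m}(\zeta)=m-k$. Hence
$\zeta+\sum_{i\in J}t_i\al_i$ lies in $Q$, as do $2\rho_J$ and $\si$. The
resulting point $\mu$ in (\ref{points}) thus belongs to $\la+Q$, and its
degree is $(k,m-k)$. By (\ref{either}), every weight $\nu$ of $A_{w\la}$
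satisfies
$$
c_m(\mu-\nu)\geq m-k\geq k\qquad\text{or}\qquad c_{4m}(\mu-\nu)\geq k .
$$
So $\mu$ is a hole with the stated property.

(ii) Let $j$ be the trivalent vertex of the Dynkin diagram and let $a$,
$b$, $b'$ be its neighbors. Take $J=\{a,j\}$ and $K=\{a,b,b'\}$. Then
$\si_J=2\al_j+\al_a$ and $\si_K=\al_b+\al_{b'}$, so
$\pair{\si}{j}=4-3=1$ and the pair is critical. Let $w=w(J,K)$ and let
$\la$ be regular dominant, so that $N_b,N_{b'}\geq3$. Here $Z$ is the set
of all $p\,\al_b+q\,\al_{b'}$ with $p,q\in\Z_{\geq0}$, and
$Z'=Z\setminus\{0\}$.

By Corollary \ref{degrees}, all weights of $A_{w\la}$ satisfy
$d_b+d_{b'}\geq1$, and both degrees $(1,0)$ and $(0,1)$ occur. The equation
$d_b+d_{b'}=1$ therefore defines a face of the Newton polytope on which
$d_b$ is not constant. This face has an edge on which $d_b$ is not
constant. A direction vector $\gamma$ of that edge satisfies
$c_b(\gamma)=-c_{b'}(\gamma)\neq0$. No root has coordinates of opposite
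signs, so $\gamma$ is not proportional to a root.

(iii) Multiplication by a monomial only translates the set of weights. The
claim follows from Proposition \ref{typeA} and Corollary \ref{convex}.
\qed

\subsection{Final remarks}\label{remarks}
The smallest instance of (i) is easy to write down. In type $D_8$, with
$\la=2\rho=(14,12,10,8,6,4,2,0)$, we have
$$
w\la=(0,2,-10,-8,-6,-4,12,14).
$$
By Lemma \ref{box} and Corollary \ref{degrees}(b), both
$$
(10,10,4,4,4,4,4,4)\qquad\text{and}\qquad(10,12,2,4,2,4,2,4)
$$
are weights of $A_{w\la}$. Their degrees are $(2,0)$ and $(0,2)$. Their
midpoint $(10,11,3,4,3,4,3,4)$ lies in $\la+Q$ and has degree $(1,1)$, so
it is a hole.

The elements $\zeta_1$ and $\zeta_2$ of Lemma \ref{cauchy} correspond to
the determinant of an $m\times m$ matrix and to the Pfaffian of a
skew--symmetric $2m\times2m$ matrix. A highest weight vector of the
symmetric algebra in (\ref{S}) contributes to the sum in (\ref{top})
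exactly when it is divisible by one of these two polynomials. This
alternative is the non--convex condition which produces the holes. It does
not affect the Demazure module $D_{w\la}$, whose character is saturated by
\cite{bjk}. Each of our holes is therefore a weight of $D_{w\la}$ whose
weight space lies entirely in the sum of the smaller Demazure modules.

Among the simply laced types, Theorem \ref{main} decides completely when
the Newton polytopes of all atoms have edges parallel to roots. It does not
give a complete list of the types in which all atoms are saturated. We have
not settled that question for $B_n$ and $C_n$, for $D_n$ with
$4\leq n\leq7$, or for the exceptional groups.

\end{document}
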